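\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Heights of cubics and of log Fano pairs]{The Andreasson--Berman height inequality\\
for cubics of large dimension\\ and for small boundaries on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Andreasson--Berman height conjecture for all smooth cubic
hypersurfaces of sufficiently large dimension. In every dimension $n\ge 3$, the
normalized K\"ahler--Einstein height of such a cubic exceeds that of $\PP^n$ by
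at most $O(\log n)$.

We also prove the logarithmic conjecture, with its equality case, on
$\PP^n_\ZZ$ for all $n\ge2$ and all K-semistable boundaries of degree at most
$1+1/n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{A large height gives many small sections, and small sections have
small jets.} We use this principle to bound the heights of some Fano varieties
which have no symmetry and whose K\"ahler--Einstein metrics are not explicit.

Fujita \cite{Fuj18} showed by counting jets that $\PP^n$ has the largest
anticanonical degree among K-semistable Fano manifolds. Andreasson and Berman
proposed an arithmetic counterpart. A metric on $-(K_X+\Delta)$ determines a
measure on $X(\CC)$, and is called \textit{volume-normalized} if this measure has
mass one.

\begin{Conj}[\cite{AB24}, \cite{AB25}]\label{conj}
Let $(\mathcal X,\mathcal D)$ be an arithmetic log Fano variety of relative
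dimension $n$ over $\ZZ$ whose complexification $(X,\Delta)$ is K-semistable.
For every continuous, semipositive, volume-normalized metric,
\begin{equation}\label{AB}
\bigl(\overline{-\mathcal K_{(\mathcal X,\mathcal D)}}\bigr)^{n+1}\le
\bigl(\overline{-\mathcal K_{\PP^n_\ZZ}}\bigr)^{n+1},
\end{equation}
where the right hand side is taken with the volume-normalized Fubini--Study
metric. For normal $\mathcal X$, equality holds only for $(\PP^n_\ZZ,0)$ with a
K\"ahler--Einstein metric.
\end{Conj}

In \cite{AB24} this is proved for the canonical models of toric varieties under
a gap hypothesis on the degree, which Li and Miao \cite{LM25} have since proved
for manifolds. The paper \cite{AB25} treats certain toric pairs, normal crossing
arrangements of hyperplanes, diagonal hypersurfaces, and $\PP^1$ with three
points. Each of these cases is reduced to a toric one. Our two results concern
families for which we know no such reduction.

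We write $\hat h$ for the \textit{normalized height}, that is, the left hand
side of \eqref{AB} divided by $(n+1)(-K_X-\Delta)^n$.

\begin{Thm}[Cubics]\label{thm.cubic}
There is an absolute constant $C$ with the following property. Let $n\ge3$, and
let $\mathcal X\subset\PP^{n+1}_\ZZ$ be defined by a primitive cubic form $f$,
with smooth generic fiber. Take any continuous, semipositive, volume-normalized
metric on $-K_X$.
\begin{enumerate}
\item If $\Res(\nabla f)\in\ZZ\setminus\{0\}$ is the resultant of the partial
derivatives of $f$, then
\[
\hat h(\mathcal X)\le \hat h(\PP^n_\ZZ)+C\log n-
\frac{\log|\Res(\nabla f)|}{3(n+1)2^n}.
\]
\item There is an absolute constant $n_0$ such that \eqref{AB} holds strictly for
$\mathcal X$ whenever $n\ge n_0$.
\end{enumerate}
\end{Thm}

The number $\hat h(\PP^n_\ZZ)$ grows linearly in $n$, so $C\log n$ is a term of
lower order. The reductions of $\mathcal X$ may be arbitrarily bad.

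\begin{Thm}[Pairs on projective space]\label{thm.pair}
Let $n\ge2$ and let $\mathcal D$ be an effective $\QQ$-divisor on $\PP^n_\ZZ$.
Suppose that $(\PP^n,\Delta)$ is K-semistable and that
$\sigma:=\deg\Delta\le 1+1/n$. Then Conjecture \ref{conj} holds for
$(\PP^n_\ZZ,\mathcal D)$, including the equality case. If $\sigma\le1$, then
moreover
\[
\hat h(\PP^n_\ZZ,\mathcal D)\le\hat h(\PP^n_\ZZ)+\sigma\log(n+1).
\]
\end{Thm}

The components of $\Delta$ may have any degrees, and need be neither smooth nor
transversal. The range of Theorem \ref{thm.pair} includes all pairs on $\PP^n$ of
anticanonical degree at least $n^n$. In particular it includes those whose degree
is arbitrarily close to $(n+1)^n$, where no gap in the degree can help. We do not
prove Conjecture \ref{conj} in general, nor for cubics of dimension less than
$n_0$.

Both proofs degenerate a metric towards a point and apply Berndtsson's theorem
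on Bergman kernels \cite{Ber06}, in the manner of Berndtsson--Lempert
\cite{BL16}. The degenerate metrics and their relation to the energy go back to
Witt Nystr\"om \cite{WN14}, \cite{WN18}. For pairs we combine this with the
balanced coordinates of \cite{BLY94}, and with a lower bound for the height of a
semistable form, of the kind proved by Bost \cite{Bos96} and Zhang \cite{Zha96}.

For cubics we use three points at once. The determinant of the jets at these
points is a product of division polynomials of the plane cubic through them.
When this determinant is small for random triples, the gradient of $f$ is nearly
proportional to a linear map. We show that the resultant then compensates for
the loss.

Subsection \ref{sec.prep} contains the common preparations. Subsections
\ref{sec.pair} and \ref{sec.cubic} prove Theorems \ref{thm.pair} and
\ref{thm.cubic}, and are independent of each other. Section \ref{sec.further}
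discusses the scope of the method.

\subsection{Notations and Conventions}\label{notation}

\begin{enumerate}
\item Let $X$ be a complex projective space or a smooth hypersurface in one. A
\textit{metric} on $H=\mathcal O_X(1)$ is a function $\phi$ on the punctured affine
cone with $\phi(\lambda x)=\phi(x)+\log|\lambda|^2$. Unless stated otherwise,
metrics are continuous and plurisubharmonic (psh). We put
$u=\log\|x\|^2$ and $R_k=H^0(X,kH)$. For $s\in R_k$ we put
$|s|^2_\phi=|s|^2e^{-k\phi}$.

\item Let $S_k$ be the space of forms of degree $k$ on the ambient space. The wedge
product of the monomials generates $\det S_k$. If $X=\{f=0\}$ has degree $d$,
the exact sequence $0\to S_{k-d}\xrightarrow{f}S_k\to R_k\to0$ transports these
generators to $\det R_k$. In both cases we obtain a generator $\delta_k$ of
$\det R_k$, up to sign. The \textit{energy} is
\[
E_X(\phi)=-\lim_{k\to\infty}\frac{\log\|\delta_k\|^2}{k\dim R_k},
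\]
where $R_k$ has the $L^2$-norm given by $k\phi$ and any smooth volume form. These
norms agree with the sup norms up to factors $e^{o(k)}$. Up to an additive
constant, $E_X$ is the normalized Monge--Amp\`ere energy \cite{BB10}. It is
increasing, it satisfies $E_X(\phi+c)=E_X(\phi)+c$, and it is unchanged by a
unimodular change of coordinates applied to both $f$ and $\phi$. For projective
space, and for integral primitive $f$, the arithmetic Hilbert--Samuel theorem
\cite{Zha95} says that
\[
E_X(\phi)=\frac{2\,(H,\phi)^{\dim X+1}}{(\dim X+1)\deg X}.
\]

\item We use three standard evaluations (\cite[\S3]{BGS94}; for the last one,
\cite{BaBe07} or \cite[\S6]{BB10}). First,
$E_{\PP^n}(u)=e_n:=\sum_{j=2}^{n+1}1/j$. Second, for $X=\{f=0\}\subset\PP^N$ of
degree $d$,
\begin{equation}\label{E.hyp}
N\,E_X(u)=(N+1)e_N+\frac1d\int_{\PP^N}\log|f|_u^2,
\end{equation}
with the invariant probability measure. Third, if $Q_0,\dots,Q_M$ are quadrics
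without common zero on $\PP^M$, then
\begin{equation}\label{E.res}
E_{\PP^M}\Bigl(\frac12\log\sum_j|Q_j|^2\Bigr)=\frac{e_M}2+
\frac{\log|\Res(Q)|^2}{2(M+1)2^M}.
\end{equation}

\item For a holomorphic $n$-form $\Omega$, the measure $|\Omega|^2$ is normalized
so that $|dz|^2$ is Lebesgue measure. By \cite{AB24},
\[
h_n:=2\hat h(\PP^n_\ZZ)=(n+1)e_n+\log(\pi^n/n!).
\]
Since $h_2>4$ and $h_n-h_{n-1}=\sum_{j\le n}1/j-\log n+\log\pi>1.7$, we have
\begin{equation}\label{hn}
h_n>4+1.7(n-2)\qquad(n\ge2).
\end{equation}

\item The letter $C$ denotes positive \textit{absolute} constants, which may change
from line to line. We put $N_k=\binom{n+k}{n}$.
\end{enumerate}

\section{Heights and Bergman kernels}

\subsection{General preparations}\label{sec.prep}

\subsubsection{Two inequalities on projective space}

\begin{Prop}[{\cite[\S2.4 and Lemma 3.2]{AB25}}, cf.\ \cite{Ber15}]\label{ding}
For $0<\beta\le1$ and every metric $\phi$ on $\PP^n$,
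\[
\beta(n+1)E_{\PP^n}(\phi)+\log\int_{\CC^n}
\frac{e^{-\beta(n+1)\phi(1,z)}\,|dz|^2}{|z_1\cdots z_n|^{2(1-\beta)}}
\le h_n-n\log\beta .
\]
For $\beta=1$, equality holds exactly for the K\"ahler--Einstein metrics.
\end{Prop}

This says that the left hand side is maximized by the log K\"ahler--Einstein
metric $\beta^{-1}\log\sum|x_i|^{2\beta}$. Its energy is $e_n/\beta$, and its
integral is $\pi^n/(\beta^nn!)$.

\begin{Lem}[cf.\ \cite{Zha96}, \cite{Don05}]\label{balanced}
Let $(s_i)$ be a basis of the forms of degree $k$ on $\PP^n$, with matrix $A$
relative to the monomials. Then
\[
E_{\PP^n}\Bigl(\frac1k\log\sum|s_i|^2\Bigr)\ge\frac{\log|\det A|^2}{kN_k}-\epsilon_k,
\]
where $\epsilon_k$ does not depend on the basis and tends to $0$.
\end{Lem}

\begin{proof}
The forms $m_\alpha=(k!/\alpha!)^{1/2}x^\alpha$ satisfy
$\sum|m_\alpha|^2=\|x\|^{2k}$. They are orthogonal for the Fubini--Study inner
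product, with squared norms $1/N_k$. Define $\epsilon_k$ so that equality holds for
this basis. Then $\epsilon_k\to0$ by the definition of $E_{\PP^n}(u)$.

In general $\sum|s_i|^2=\sum e^{\lambda_i}|m'_i|^2$, where $(m'_i)$ is a unitary
transform of $(m_\alpha)$. The metrics $k^{-1}\log\sum e^{t\lambda_i}|m_i'|^2$ form
a subgeodesic, so their energy is convex in $t$. Its derivative at $t=0$ is
$\sum\lambda_i/(kN_k)$. Comparing $t=1$ with $t=0$ gives the claim.
\end{proof}

\subsubsection{Degeneration towards a point}

We recall Berndtsson's theorem. It is \cite[Theorem 1.1]{Ber06} for pseudoconvex
domains. For Stein manifolds it follows from the optimal $L^2$ extension theorem,
as in \cite[\S3]{GZ15}.

\begin{Thm}\label{bernd}
Let $\tau\colon\mathcal Y\to\CC$ be a holomorphic submersion from a Stein manifold,
with a holomorphic section $0_\tau$ and a nowhere vanishing relative holomorphic
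top form $\Omega_\tau$. Let $\Phi$ be continuous and psh on $\mathcal Y$. Put
\[
K_\tau=\sup\Bigl\{|h(0_\tau)|^2\ \Big|\ h\in\mathcal O(Y_\tau),\
\int_{Y_\tau}|h|^2e^{-\Phi}|\Omega_\tau|^2\le1\Bigr\}.
\]
Then $\log K_\tau$ is subharmonic or identically $-\infty$.
\end{Thm}

Let $X$ be $\PP^n$, or a smooth hypersurface $\{f=0\}\subset\PP^{n+1}$. Let $\phi$ be
a smooth metric of positive curvature, and let $x$ be a point of the cone over $X$.
Choose unimodular coordinates in which $x=(1,0,\dots,0)$ and
\[
X\cap\{x_0=1\}=\{g(z,w)=0\}\subset\CC^n\times\CC,\qquad g=w+O(|z|^2+|w|^2).
\]
Here $g=f(1,z,w)$ for a hypersurface, and we put $g=w$ for $\PP^n$. The
$z_i$ are local coordinates at $x$.

The Taylor coefficients at $x$ are linear functionals on the hermitian space
$R_k$. Let $\Gamma_k(x)$ be the Gram determinant of those of order at most $k$,
and $\Gamma'_k(x)$ that of those of order less than $k$. These numbers do not
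change if we use other local coordinates with the same $|dz|^2$ at $x$, or
another frame of $H$ with the same value at $x$.

Take an orthonormal basis $(s_i)$ of $R_k$ adapted to the filtration by order of
vanishing at $x$, and put $o_i=\min(k,\operatorname{ord}_xs_i)$. Define
\[
\mathcal Y=\{\tau^{-1}g(\tau z,\tau w)=0\}\subset\CC\times\CC^{n+1},\qquad
\phi_\tau=\frac1k\log\sum_i|\tau^{-o_i}s_i(\tau z,\tau w)|^2 .
\]
Then $\mathcal Y$ is a Stein manifold and $\tau$ is a submersion, with
$Y_1=X\cap\{x_0=1\}$ and $Y_0=\CC^n$. We take the origin as $0_\tau$ and the
residue form as $\Omega_\tau$. The function $\phi_\tau$ is smooth and psh on
$\mathcal Y$. It is invariant under the circle action
$(\tau,z,w)\mapsto(\lambda\tau,\lambda^{-1}z,\lambda^{-1}w)$.

\begin{Lem}\label{degen}
In this situation the following hold.
\begin{enumerate}
\item $\phi_1-\phi\to0$ uniformly as $k\to\infty$.
\item $\phi_0$ extends to a metric on $\PP^n$, and
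$E_{\PP^n}(\phi_0)\ge(kN_k)^{-1}\log\Gamma_k(x)-\epsilon_k$.
\item Let $\Phi=p\phi_\tau+\Theta$, where $p>0$ and $\Theta$ is continuous, psh and
circle invariant. Then
\[
K_1\ge\Bigl(\int_{\CC^n}e^{-p\phi_0-\Theta(0,z)}|dz|^2\Bigr)^{-1}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) is the convergence of Bergman metrics \cite{Tia90}.

(2) The space $R_k$ contains all polynomials of degree at most $k$ in $z$. So the
initial forms of the $s_i$ of order at most $k$ are a basis of these polynomials.
They define $\phi_0$, since the other terms vanish at $\tau=0$. The matrix of
Taylor coefficients of these $s_i$ is block triangular. Hence the matrix $A$ of
their initial forms satisfies $|\det A|^2=\Gamma_k(x)$, and Lemma
\ref{balanced} applies.

(3) The function $\log K_\tau$ is subharmonic and radial, so $K_1\ge K_0$. Test
$K_0$ on a constant function.
\end{proof}

\subsection{Pairs on projective space}\label{sec.pair}

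In this subsection $n\ge2$ and $E=E_{\PP^n}$. For a metric $\phi$ and a possibly
singular psh metric $\psi$, put
\begin{gather*}
J_\sigma(\phi,\psi)=(n+1-\sigma)E(\phi)+
\log\int_{\CC^n}e^{-(n+1-\sigma)\phi-\sigma\psi}|dz|^2,\\
\kappa(\psi)=\inf_{g\in\SL_{n+1}(\CC)}\ \sup_{\PP^n}\ (\psi-u\circ g).
\end{gather*}
Both are invariant under unimodular changes of coordinates. By H\"older's
inequality, $J_\sigma$ is convex in $\sigma$. By Proposition \ref{ding},
$J_0\le h_n$.

\subsubsection{The archimedean inequality}

\begin{Prop}\label{local.pair}
For all $\phi$ and $\psi$,
\begin{align*}
J_1(\phi,\psi)&\le h_n-e_n+\log(n+1)-\kappa(\psi),\\
J_{1+1/n}(\phi,\psi)&\le h_n+n\log\frac n{n-1}+\log\frac{n+1}n-
\frac{n+1}n\,\kappa(\psi).
\end{align*}
\end{Prop}

\begin{proof}
We may assume that $\psi$ is continuous, by decreasing approximation and monotone
convergence. By uniform approximation we may assume that $\phi$ is smooth with
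positive curvature. Let $\sigma\in\{1,1+1/n\}$, and let $\mu$ be the measure
$e^{-(n+1-\sigma)\phi-\sigma\psi}|dz|^2$, of total mass $I$.

Since $\mu$ has a positive continuous density on $\PP^n$, there are unimodular
coordinates in which it is balanced \cite{BLY94}:
\begin{equation}\label{BLY}
\int\frac{x_i\bar x_j}{\|x\|^2}\,d\mu=\frac{I}{n+1}\,\delta_{ij}.
\end{equation}
They are obtained by minimizing the proper function
$g\mapsto\int(u\circ g-u)\,d\mu$. After a further special unitary change,
$\psi-u$ attains its maximum at $x=(1,0,\dots,0)$. Thus $\psi(x)\ge\kappa(\psi)$.

Apply Lemma \ref{degen} at $x$, with
\[
p=n+1-\sigma,\qquad\Theta(\tau,z)=\log(1+|z|^2)+\sigma\psi(1,\tau z).
\]
At $\tau=1$ the weight is $(n+2)\log(1+|z|^2)+O(1)$. So the square integrable
entire functions are exactly the affine ones. By \eqref{BLY} and Lemma
\ref{degen}(1), $K_1\to(n+1)/I$ as $k\to\infty$. Hence
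\begin{equation}\label{I}
I\le(n+1)e^{-\sigma\kappa(\psi)}\liminf_{k\to\infty}
\int_{\CC^n}\frac{e^{-(n+1-\sigma)\phi_0}}{1+|z|^2}\,|dz|^2 .
\end{equation}
On $\PP^n$ we have $\Gamma_k(x)=\|\delta_k\|^{-2}$. So Lemma \ref{degen}(2) gives
$\liminf E(\phi_0)\ge E(\phi)$.

Suppose $\sigma=1$. By H\"older's inequality and Proposition \ref{ding} with
$\beta=1$, applied to $\phi_0$ and to $u$, the logarithm of the integral in
\eqref{I} is at most $h_n-nE(\phi_0)-e_n$. This gives the first inequality.

Suppose $\sigma=1+1/n$. Then $n+1-\sigma=\beta(n+1)$ with $\beta=1-1/n$, and
\[
1+|z|^2\ge n|z_1\cdots z_n|^{2/n}=n|z_1\cdots z_n|^{2(1-\beta)} .
\]
By Proposition \ref{ding}, the logarithm of the integral is at most
$h_n-n\log\beta-\log n-\beta(n+1)E(\phi_0)$. This gives the second inequality.
\end{proof}

\subsubsection{The arithmetic inequality}

Call a form $f$ of degree $d$ \textit{semistable} if, in every system of linear
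coordinates, its Newton polytope contains the point $\frac d{n+1}(1,\dots,1)$.

If $(\PP^n,\frac\sigma d\operatorname{div}f)$ is K-semistable and $\sigma>0$, then
$f$ is semistable. Indeed, let $v$ be the monomial valuation with weights
$w_0,\dots,w_n$, where $\min w_i=0$, and let $\bar w$ be their mean. Its log
discrepancy for the pair is $(n+1)\bar w-\sigma v(f)/d$. Its expected order of
vanishing is $(n+1-\sigma)\bar w$. So the valuative criterion (\cite{Fuj19},
\cite{Li17}) gives $v(f)\le d\bar w$, as required.

\begin{Lem}[cf.\ \cite{Bos96}, \cite{Zha96}]\label{git}
If $f\in\ZZ[x_0,\dots,x_n]$ is semistable of degree $d\ge1$, then
\[
\kappa\bigl(d^{-1}\log|f|^2\bigr)\ge-e_n-\log(n+1).
\]
\end{Lem}

\begin{proof}
Suppose that $|f(x)|^{2/d}\le e^\kappa\|gx\|^2$ for all $x$, where
$g\in\SL_{n+1}(\CC)$. Give $\ZZ[i]^{n+1}$ the norms $\|gx\|$ and $\|\bar gx\|$ at the
two embeddings. This hermitian bundle has degree $0$, and the bound on $f$ holds
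at both embeddings.

Zhang's theorem on successive minima (\cite[Theorem 5.2]{Zha95}, cf.\
\cite{GR17}) gives, for each $\epsilon>0$, a basis $v_0,\dots,v_n$ over some number
field whose absolute logarithmic heights satisfy
\[
\frac1{n+1}\sum_i h(v_i)\le\frac{e_n}2+\epsilon .
\]
Write $f(\sum t_iv_i)=\sum c_\alpha t^\alpha$. By semistability, some vertex
$\alpha$ of its Newton polytope satisfies
$\sum\alpha_ih(v_i)\le d(e_n/2+\epsilon)$.

At a finite place, $|c_\alpha|\le\prod\|v_i\|^{\alpha_i}$. At an infinite place, put
$t_i=\zeta_i/\|v_i\|$ with $|\zeta_i|=1$. The mean of $\|\sum t_iv_i\|^2$ over this
torus is $n+1$, and a vertex coefficient is bounded by the Mahler measure. So
Jensen's inequality gives
\[
|c_\alpha|\le\bigl((n+1)e^\kappa\bigr)^{d/2}\prod\|v_i\|^{\alpha_i}.
\]
The product formula for $c_\alpha\neq0$ now yields
$0\le e_n+2\epsilon+\kappa+\log(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pair}]
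Write $\mathcal D=c\operatorname{div}f$, with $c>0$ and $f$ an integral form of degree
$d$, not necessarily primitive. Then $\sigma=cd$ and
$-\mathcal K_{(\PP^n_\ZZ,\mathcal D)}\cong\mathcal O(n+1-\sigma)$. The metric
$(n+1-\sigma)\phi$ has the measure $e^{-(n+1-\sigma)\phi}|f|^{-2c}|dz|^2$.

If $d=0$, then $2\hat h=J_0-2c\log|f|$. In this case the theorem, with its
equality statement, follows from Proposition \ref{ding}.

Let $d\ge1$ and $\psi=d^{-1}\log|f|^2$. For a volume-normalized metric,
$2\hat h=J_\sigma(\phi,\psi)$. The strict form of \eqref{AB} reads
\begin{equation}\label{goal}
\Bigl(1-\frac\sigma{n+1}\Bigr)^nJ_\sigma<h_n .
\end{equation}
By Proposition \ref{local.pair} and Lemma \ref{git}, we have
$J_1\le h_n+2\log(n+1)$ and $J_{1+1/n}\le h_n+B_n$, where
\[
B_n=n\log\frac n{n-1}+\log\frac{n+1}n+\frac{n+1}n\bigl(e_n+\log(n+1)\bigr).
\]
We have $e_n\le\frac56+\frac{n-2}4$ and $\log(n+1)\le\log3+\frac{n-2}3$. With
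\eqref{hn}, these give
\[
2\log(n+1)<\tfrac23h_n,\qquad B_n\le4.7+\tfrac78(n-2)<\tfrac54h_n .
\]
If $\sigma\le1$, convexity in $\sigma$ gives
\[
J_\sigma\le h_n+2\sigma\log(n+1)\le\Bigl(1+\frac{n\sigma}{n+1}\Bigr)h_n .
\]
This proves the last assertion of the theorem. It also proves \eqref{goal},
because $(1-t)^n(1+nt)<1$ for $0<t<1$. If $1\le\sigma\le1+1/n$, convexity gives
$J_\sigma<\frac94h_n$, while the first factor in \eqref{goal} is at most $\frac49$.
\end{proof}

\subsection{Cubic hypersurfaces}\label{sec.cubic}

\subsubsection{Three points on a plane cubic}

Let $F$ be a ternary cubic form defining a smooth curve $Z$, and let $\omega$ be
its residue differential. Take points $x_1,x_2,x_3$ of the cone over $Z$. At $x_i$,
use a frame of $H$ taking the value $1$ on $x_i$, and a local parameter whose
differential there is $\omega$. The Taylor coefficients of order less than $j$ give
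a map $H^0(Z,jH)\to\CC^{3j}$. Let $\Psi_j$ be its determinant on the generator
$\delta_j$.

Let $P$ be the class of $H-x_1-x_2-x_3$ in the Jacobian of $Z$. Let $\psi_j$ be the
$j$-th division polynomial of the Jacobian, normalized by $\omega$. The next lemma is
a form of the Frobenius--Stickelberger formula.

\begin{Lem}\label{division}
$\Psi_j=\pm\det(x_1,x_2,x_3)^{j^2}\,\psi_j(P)$ for every $j\ge1$.
\end{Lem}

\begin{proof}
Both sides are defined over $\ZZ$ on the universal family of smooth plane cubics
with three points. Both are homogeneous of degree $j^2$ in each $x_i$. Both have
degree $j^2-1$ in $F$; for the left hand side, this degree is
$3\binom j2-\binom{j-1}2$.

In any characteristic, $\Psi_j\ne0$ if the points are distinct and $jP\ne0$. So
neither side has a zero or a pole along a fiber over $\operatorname{Spec}\ZZ$.

In characteristic zero, fix general $x_2$ and $x_3$. As a section of
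$\mathcal O_Z(j^2)$ in $x_1$, the determinant $\Psi_j$ has $3j^2$ zeros. It vanishes
to order at least $j^2$ at $x_2$ and at $x_3$, as a confluent Vandermonde determinant
does. It also vanishes at the $j^2$ points where $jP=0$. These are therefore all its
zeros. The right hand side has the same divisor, because $\det(x_1,x_2,x_3)$
vanishes at $x_2$, at $x_3$ and where $P=0$, while
$\operatorname{div}\psi_j=[j]^*(0)-j^2(0)$.

So the ratio of the two sides is a unit on the $\ZZ$-scheme of smooth ternary cubics.
Up to sign, such a unit is a power of the discriminant. It has degree zero, so it
is $\pm1$.
\end{proof}

Now take $x_1,x_2,x_3$ to be the coordinate vectors, so that
\[
F=\sum_{i\ne k}a_{ik}t_i^2t_k+b\,t_1t_2t_3 .
\]
Put
\begin{gather*}
\Pi=a_{12}a_{23}a_{31},\qquad \Pi'=a_{21}a_{32}a_{13},\\
m_1=a_{12}a_{32},\qquad m_2=a_{13}a_{23},\qquad m_3=a_{21}a_{31}.
\end{gather*}
Note that $m_1m_2m_3=\Pi\Pi'$.

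\begin{Lem}\label{model}
The Jacobian of $(Z,\omega)$ is the curve $v^2=p(w)$ with the differential
$\pm dw/v$, where
\[
p(w)=(bw-\Pi-\Pi')^2+4(w-m_1)(w-m_2)(w-m_3).
\]
In this model $w(P)=0$.
\end{Lem}

\begin{proof}
The discriminant of $F(t,t_2,1)$ as a quadratic polynomial in $t_2$ is
\[
D(t)=(a_{12}t^2+bt+a_{32})^2-4t(a_{21}t+a_{23})(a_{13}t+a_{31})=\sum d_it^i,
\]
and $\omega=\pm dt/\sqrt D$. Classically, the Jacobian is
\[
y^2=\zeta^3+d_2\zeta^2+(d_1d_3-4d_0d_4)\zeta+(d_4d_1^2+d_0d_3^2-4d_0d_2d_4),
\]
with the differential $\pm d\zeta/y$. The substitution $\zeta=4w-2m_1$, $y=4v$ gives
the stated model.

A direct calculation gives $\Psi_2=\pm(\Pi-\Pi')$. Since $\psi_2^2=p$, Lemma
\ref{division} shows that $p(w(P))=(\Pi-\Pi')^2=p(0)$. Now $w(P)$ is a rational
function of the seven coefficients. The quadratic polynomial $(p(w)-p(0))/w$ has
discriminant
\[
\Bigl(b^2-4\sum m_i\Bigr)^2+32b(\Pi+\Pi')-64\sum_{i<k}m_im_k .
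\]
This is a monic quartic in $b$ with no cubic term and with a nonzero linear term,
so it is not a square. Hence $w(P)=0$.
\end{proof}

For a point $P'$ of the Jacobian, put $\Lambda(P')=\int\log|w(P')-w(Q)|\,dQ$, with the
Haar probability measure. This is twice a N\'eron function. Comparing Laplacians and
expansions at the origin gives the usual identity
\[
\log|\psi_j(P')|^2=j^2\Lambda(P')-\Lambda(jP').
\]
The function $\Lambda$ is integrable and multiplication by $j$ preserves Haar
measure. So the Borel--Cantelli lemma gives
\begin{equation}\label{neron}
j^{-2}\log|\psi_j(P')|^2\longrightarrow\Lambda(P')\qquad\text{for almost every }P'.
\end{equation}

\begin{Lem}\label{lower}
Suppose that $R\ge2$ and that $R^{-1}\le|a_{ik}|\le R$ for all $i\neq k$. Then
\[
\Lambda(P)\ge\tfrac12\log^+|b|+\log|\Pi-\Pi'|-C\log R .
\]
\end{Lem}

\begin{proof}
Let $w_1,w_2,w_3$ be the roots of $p$, with $w_1,w_2$ a closest pair. We have
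$\Lambda(P)=\int\log|w|\,d\nu$, where $\nu$ is the probability measure proportional to
$|dw|^2/|p(w)|$.

By the choice of $w_1$ and $w_2$, the disc $|w|<|w_1|/5$ contains at most one root.
So on the disc $|w|<|w_1|/10$ the density of $\nu$ is comparable, with absolute
constants, to a multiple of $1$ or of $|w-w_*|^{-1}$, where $w_*$ is that root. Thus
$\nu\{|w|<\epsilon|w_1|\}\le C\epsilon$. It follows that
\[
\Lambda(P)\ge\int\log\max(|w_1|,|w-w_1|)\,d\nu-C .
\]
Put $G=(w_1-w_2)(w_1-w_3)$. Translation by a point of order two preserves $\nu$ and
sends $w-w_1$ to $G/(w-w_1)$. So $\int\log|w-w_1|\,d\nu=\frac12\log|G|$, and
\begin{equation}\label{two}
\Lambda(P)\ge\max\bigl(\log|w_1|,\tfrac12\log|G|\bigr)-C .
\end{equation}

Fix a large absolute constant $C_0$, and suppose first that $|b|\le R^{C_0}$. Since
$|G|\ge|w_1-w_2|^2$, inequality \eqref{two} gives
$\Lambda(P)\ge\frac12\log|w_1w_2|-C$. We have $4|w_1w_2w_3|=|\Pi-\Pi'|^2$ and
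$|w_3|\le R^C$. This proves the lemma in this case.

Suppose next that $|b|>R^{C_0}$. The coefficients of
\[
p(w/b)-\bigl((w-\Pi-\Pi')^2-4\Pi\Pi'\bigr)
\]
are $O(R^4/|b|)$. The quadratic polynomial in parentheses has two roots of size
$O(R^3)$, at distance at least $4R^{-3}$ from each other. By Rouch\'e's theorem, if
$C_0$ is large then $p$ has two roots of size $O(R^3/|b|)$, at distance at least
$R^{-3}/|b|$. The third root has size comparable to $|b|^2$. So
$|G|\ge|b|/(CR^3)$. We conclude by \eqref{two}, since $|\Pi-\Pi'|\le2R^3$.
\end{proof}

\subsubsection{The K\"ahler--Einstein metric and a normalization}

From now on $n\ge3$, $N=n+1$, and $X=\{f=0\}\subset\PP^N$ is as in Theorem
\ref{thm.cubic}. The residue form $\Omega$ identifies $-\mathcal K_{\mathcal X}$ with
$(n-1)H$. For a metric $\phi$ on $H$, put
\begin{gather*}
E=E_X(\phi),\qquad I=\int_Xe^{-(n-1)\phi}|\Omega|^2,\\
J=(n-1)E+\log I,\qquad r=\frac{\log|\Res(\nabla f)|^2}{(N+1)2^N}.
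\end{gather*}
If $I=1$, then $J=2\hat h$. So Theorem \ref{thm.cubic}(1) is the inequality
\begin{equation}\label{main}
J+\frac{2(N+1)}{3N}\,r\le h_n+C\log n .
\end{equation}

Every smooth complex cubic hypersurface of dimension $n\ge2$ has a
K\"ahler--Einstein metric \cite[Theorem 2.1]{LX26}. For $n=3,4$ this is due to
\cite{LX19} and \cite{Liu22}. For $n\ge5$, see \cite[\S1.3]{LX26} for the proofs of
Kong--Shen--Zhao--Zhao and Pan--Wu. A K\"ahler--Einstein metric maximizes $J$
(\cite{Ber15}, \cite[\S2]{AB24}). So we assume that $\phi$ is K\"ahler--Einstein. Then
\[
\mu=I^{-1}e^{-(n-1)\phi}|\Omega|^2
\]
is the normalized Riemannian volume of $i\partial\bar\partial\phi$, and the Ricci
curvature equals $n-1$. We take all $L^2$-norms on $R_k$ with respect to $\mu$.

The left hand side of \eqref{main} does not change when we add a constant to $\phi$
or make a unimodular change of coordinates. It also does not change when we replace
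$f$ by $cf$. Indeed, $E$, $\log I$ and $r$ then increase by $\log|c|^2$ times
$\frac1{3N}$, $-1$ and $1$ respectively. We forget the integrality of $f$, put
$a(x,y)=\sum_j\partial_jf(x)\,y_j$, and arrange that
\begin{equation}\label{normal}
x_0,\dots,x_N\text{ are orthonormal in }R_1,\qquad
\iint\log|a|^2_\phi\,d\mu\,d\mu=0 .
\end{equation}
\textit{We represent points of $X$ by vectors $x$ with $\phi(x)=0$}, and drop the
subscript $\phi$ from pointwise norms.

\begin{Lem}[Mean value inequality]\label{mean}
Every nonzero $s\in R_m$ satisfies
\[
\sup_X\log|s|^2\le\int\log|s|^2\,d\mu+Cm\log n .
\]
\end{Lem}

\begin{proof}
Let $P_t$ be the heat semigroup and $p_t$ its kernel relative to $\mu$. Put
$\rho=n-1$. By Myers' theorem the diameter of $X$ is at most $2\pi$. The reverse
Poincar\'e inequality \cite[Theorem 4.7.2]{BGL14} gives
$|\nabla P_th|^2\le\rho/(e^{2\rho t}-1)$ whenever $|h|\le1$.

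Put $T=\log(1+4\pi^2\rho)/(2\rho)$. Then
$\|p_T(x,\cdot)-p_T(x',\cdot)\|_{L^1}\le1$ for all $x,x'$. Hence
\[
p_{2T}(x,x')\ge\Bigl(\int\min\bigl(p_T(x,\cdot),p_T(x',\cdot)\bigr)d\mu\Bigr)^2\ge\frac14 .
\]
The function $v=\log|s|^2-\sup\log|s|^2$ is nonpositive, and its Laplacian is at
least $-2mn$ as a distribution. At a point where $v=0$, we get
\[
0\le P_{2T}v+4mnT\le\frac14\int v\,d\mu+4mnT .
\]
Since $nT\le C\log n$, the lemma follows.
\end{proof}

Applying the lemma in one variable at a time, we see that it also holds on $X^2$ and
$X^3$, with $m$ the total degree. It implies that $\log|s|^2$ differs from its mean by
at most $Cm\log n$ in $L^1$.

For $(x_1,x_2,x_3)\in X^3$, let $F=f(\sum t_ix_i)$. Its coefficients are
$a_{ik}=a(x_i,x_k)$ and $b=D^3f(x_1,x_2,x_3)$. A general triple spans a general
plane. So for almost every triple the curve $Z$ is smooth, and \eqref{neron} holds at
$P$ by Fubini's theorem. In particular, $\Pi-\Pi'$ is not identically zero on $X^3$. We
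define
\begin{align*}
\xi&=\max\Bigl(0,\ \int_{X^3}\log|b|^2\,d\mu^3\Bigr),\\
\eta&=\max\Bigl(0,\ -\int_{X^3}\log|\Pi-\Pi'|^2\,d\mu^3\Bigr).
\end{align*}
By \eqref{normal} and Lemma \ref{mean}, we have everywhere
\begin{equation}\label{sup}
\|x\|\le n^C,\quad|a|\le n^C,\quad|b|\le n^Ce^{\xi/2},\quad
|\Pi-\Pi'|\le n^Ce^{-\eta/2}.
\end{equation}
We shall not bound $\xi$ or $\eta$. Instead we prove two inequalities in which they
occur with opposite signs.

\subsubsection{The inequality from jets}

\begin{Prop}\label{jets}
$\displaystyle NE+\log I\le h_n-\frac\xi6+\frac\eta3+C\log n$.
\end{Prop}

\begin{proof}
\textit{One point.} Let $K(x)=\sum|\sigma_i(x)|^2$, where $(\sigma_i)$ is an orthonormal
basis of $R_2$ for the norm $\int|\sigma|^2e^{-N\phi}|\Omega|^2=I\,\|\sigma\|^2$. Then
$\int K\,d\mu=\dim R_2/I$.

Apply Lemma \ref{degen} at $x$, with $p=N$ and $\Theta=0$. A square integrable
holomorphic function on $Y_1$ extends to a section of $K_X+NH=2H$. So $K_1\to K(x)$ as
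$k\to\infty$. By Proposition \ref{ding},
$\log K_1\ge NE_{\PP^n}(\phi_0)-h_n$.

The ratio $\Gamma_k/\Gamma_k'$ is at least the inverse of the product of the squared
norms of the monomials of degree $k$ in $z$. Hence
$\log\Gamma_k\ge\log\Gamma'_k-O(k^n)$. Here and in the next step the implied constants
may depend on everything except $k$. By Lemma \ref{degen}(2),
\begin{equation}\label{one}
\limsup_{k\to\infty}\frac{\log\Gamma'_k(x)}{kN_k}\le\frac{h_n+\log K(x)}N .
\end{equation}

\textit{Three points.} Take a triple for which $Z$ is smooth and \eqref{neron} holds at
$P$. Choose unimodular coordinates $(t_1,t_2,t_3,y_1,\dots,y_{n-1})$ in which the $x_i$
are the first three basis vectors. At each $x_i$, use local coordinates $(y,\theta)$ on
$X$, where $d\theta=\omega$ on $Z$ at $x_i$. Then $dy\wedge d\theta=\pm\Omega$ at $x_i$.

Consider the following functionals on $R_k$:
\begin{itemize}
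\item at each $x_i$, the coefficients of $y^\alpha\theta^l$ with $|\alpha|+l<k$;
\item at $x_1$, the coefficients of $y^\alpha$ with $|\alpha|=k$.
\end{itemize}
The filtration of $R_k$ by powers of the ideal $(y)$ has the graded pieces
$y^\alpha H^0(Z,(k-|\alpha|)H)$. It is compatible with the generators $\delta$, and the
matrix of our functionals is block triangular for it. So their determinant on
$\delta_k$ is
\[
D_k=\pm\prod_{|\alpha|<k}\Psi_{k-|\alpha|}.
\]
By Lemma \ref{division} and \eqref{neron},
\[
\frac{\log|D_k|^2}{k\dim R_k}\longrightarrow
\frac{\int_0^1t^2(1-t)^{n-2}dt}{3\int_0^1t(1-t)^{n-2}dt}\,\Lambda(P)=\frac{2\Lambda(P)}{3N}.
\]
The Gram determinant of the functionals is $|D_k|^2/\|\delta_k\|^2$. There are
$O(k^{n-2})$ functionals of the second kind, and each has norm at most $e^{O(k)}$ by
Cauchy's estimates. So the Hadamard--Fischer inequality gives
\[
\log|D_k|^2-\log\|\delta_k\|^2\le\sum_{i=1}^3\log\Gamma'_k(x_i)+O(k^{n-1}).
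\]
Divide by $k\dim R_k\sim3kN_k$ and use \eqref{one}. We obtain
\begin{equation}\label{three}
NE\le h_n+\frac13\sum_{i=1}^3\log K(x_i)-\frac23\Lambda(P).
\end{equation}

\textit{Averaging.} We integrate \eqref{three} against $\mu^3$. Jensen's inequality
gives $\int\log K\,d\mu\le C\log n-\log I$. In Lemma \ref{lower}, take
$\log R=\log2+\sum\bigl|\log|a_{ik}|\bigr|$. Its mean is at most $C\log n$, by
\eqref{normal} and \eqref{sup}. The lemma then gives
\[
\int\Lambda(P)\,d\mu^3\ge\frac\xi4-\frac\eta2-C\log n,
\]
which completes the proof.
\end{proof}

\subsubsection{The inequality from the resultant}

\begin{Prop}\label{resultant}
We have $E\ge-C\log n$, and
\[
NE\ge\frac{N+1}2\,(r+\eta)-\frac{4\eta+\xi}3-CN\log n .
\]
\end{Prop}

\begin{proof}
By \eqref{sup}, $\phi\ge u-C\log n$ on $X$. By \eqref{normal}, $|a|\ge1$ somewhere, so
$\sup_{\PP^N}|f|_u\ge n^{-C}$. The mean of $\log|f|_u^2$ on $\PP^N$ is at least its
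supremum minus $CN$ \cite[\S1.4]{BGS94}. So \eqref{E.hyp} gives the first assertion. We
prove the second in three steps.

\textit{Step 1. The gradient is nearly proportional to a linear map.} For $z\in X$, put
$q(x)=a(x,z)$ and $\ell(x)=a(z,x)$. By \eqref{normal} and \eqref{sup}, we can fix $z$ so
that
\begin{equation}\label{z}
\int\bigl|\log|q|\bigr|\,d\mu+\int\bigl|\log|\ell|\bigr|\,d\mu\le C\log n .
\end{equation}
For $s\in R_1$, Jensen's inequality and Lemma \ref{mean} give
$\|qs\|\ge n^{-C}\|s\|$. Hence multiplication by $q$ has a left inverse
$\pi\colon R_3\to R_1$ of norm at most $n^C$.

We regard $\nabla f(x)=a(x,\cdot)$ as an element of $R_1$. By \eqref{normal}, its norm is
the Euclidean one. For fixed $x\in X$, the section
\[
(\Pi-\Pi')(x,\cdot,z)=\ell(x)\,\bigl(q\cdot\nabla f(x)\bigr)-q(x)\,\bigl(a(\cdot,x)\cdot\ell\bigr)
\]
lies in $R_3$ and has norm at most $n^Ce^{-\eta/2}$. Define a linear map
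$B\colon\CC^{N+1}\to R_1$ by $Bx=\pi(a(\cdot,x)\cdot\ell)$. Applying $\pi$, we get for all
$x\in X$
\begin{equation}\label{B}
\|\ell(x)\nabla f(x)-q(x)Bx\|\le n^Ce^{-\eta/2},\qquad\|Bx\|\le n^C .
\end{equation}

\textit{Step 2. An auxiliary endomorphism.} On $\PP^{N+1}$, with coordinates $(x,y)$,
consider the quadrics
\[
Q_j=\partial_jf(x)-y\,(Bx)_j\quad(0\le j\le N),\qquad Q_{N+1}=e^{-\eta/2}y^2 .
\]
Their resultant is $e^{-2^N\eta}\Res(\nabla f)^2$. Put $\Phi=\frac12\log\sum|Q_j|^2$. By
\eqref{E.res},
\begin{equation}\label{lowerPhi}
(N+2)\,E_{\PP^{N+1}}(\Phi)\ge\frac{(N+1)r-\eta}2 .
\end{equation}
For $x\in X$ with $\ell(x)\ne0$, let $\Phi^*(x)$ be the maximum of $\Phi(x+\epsilon z,y)$
on the bidisc
\[
|\epsilon|\le e^{-(\xi+\eta)/2},\qquad|y-q(x)/\ell(x)|\le e^{-\eta/2}.
\]
We have
$\nabla f(x+\epsilon z)=\nabla f(x)+\epsilon D^3f(x,z,\cdot)+\epsilon^2\nabla f(z)$. So
\eqref{sup} and \eqref{B} give $\|Q\|\le n^Ce^{-\eta/2}(1+|\ell(x)|^{-1})^2$ on the
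bidisc. By \eqref{z},
\begin{equation}\label{star}
\int\Phi^*\,d\mu\le-\frac\eta2+C\log n .
\end{equation}

\textit{Step 3. Comparison of the energies.} Let $S$ be a nonzero form of degree $k$ on
$\PP^{N+1}$. Write its term of highest degree in $y$ as $y^if^lT$, where $f\nmid T$ and
$\deg T=j=k-i-3l$. The pairs $(i,l)$ define a filtration on the forms of degree $k$, with
graded pieces $R_j$. The standard generator of the determinant is the product of the
generators $\delta_j$.

Since $f(x+\epsilon z)=\epsilon q(x)+O(\epsilon^2)$ for $x\in X$, the coefficient of
$(y-q(x)/\ell(x))^i\epsilon^l$ in $S(x+\epsilon z,y)$ is $q(x)^lT(x)$. Cauchy's estimate
on the bidisc gives
\[
|q(x)^lT(x)|^2\le\sup|S|^2_\Phi\cdot\exp\bigl(k\Phi^*(x)+i\eta+l(\xi+\eta)\bigr).
\]
Take logarithms and integrate. By \eqref{z}, \eqref{star} and Lemma \ref{mean},
\[
\log\sup_X|T|^2\le\log\sup|S|^2_\Phi+i\eta+l(\xi+\eta)-\frac{k\eta}2+Ck\log n .
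\]
This bounds the quotient norm on each graded piece from below. We take determinants
and sum over the pieces. When the pieces are weighted by their dimensions, the means of
$i/k$, $3l/k$ and $j/k$ tend to $\frac1{N+2}$, $\frac1{N+2}$ and $\frac N{N+2}$. Therefore
\[
(N+2)\,E_{\PP^{N+1}}(\Phi)\le NE+\eta+\frac{\xi+\eta}3-\frac{(N+2)\eta}2+CN\log n .
\]
Together with \eqref{lowerPhi}, this is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cubic}]
Write $2E=\frac43E+\frac23E$, and apply the two inequalities of Proposition
\ref{resultant}. We get
\[
2E\ge\frac{2(N+1)}{3N}(r+\eta)-\frac{16\eta+4\xi}{9N}-C\log n .
\]
Since $J=NE+\log I-2E$, Proposition \ref{jets} gives
\[
J+\frac{2(N+1)}{3N}\,r\le h_n-\Bigl(\frac16-\frac4{9N}\Bigr)\xi-
\Bigl(\frac13-\frac{10}{9N}\Bigr)\eta+C\log n .
\]
Both expressions in parentheses are positive, because $N\ge4$. As $\xi,\eta\ge0$, this
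proves \eqref{main}, and hence (1).

For (2), the resultant of the original form is a nonzero integer, so
$2\hat h(\mathcal X)\le h_n+C\log n$. Moreover,
\[
\frac{(-K_X)^n}{(-K_{\PP^n})^n}=3\Bigl(\frac{n-1}{n+1}\Bigr)^n<\frac3{e^2}<\frac12 .
\]
So \eqref{AB} holds strictly as soon as $C\log n\le h_n$. By \eqref{hn}, this is true for
all large $n$.
\end{proof}

\section{Further discussions}\label{sec.further}

\subsection{Precision and range of the estimate for pairs}

Let $0<\sigma\le1$. Testing $J_\sigma$ on the metrics $u\circ g$ gives a lower bound for
its supremum, and Proposition \ref{local.pair} with convexity gives an upper bound:
\[
0\le\sup_\phi J_\sigma(\phi,\psi)-h_n+\sigma\bigl(e_n+\kappa(\psi)\bigr)\le\sigma\log(n+1).
\]
Thus the finite dimensional invariant $\kappa$ determines the canonical height of the
pair up to an explicit error. The error does not depend on the degree of $f$.

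No bound in terms of $\kappa$ alone can hold for $\sigma>1+1/n$. Indeed, a smooth quadric
$Q$ is semistable. For the pair $(\PP^n,\frac\sigma2Q)$, the divisor $Q$ has log
discrepancy $1-\sigma/2$ and expected order of vanishing $(n+1-\sigma)/(2n+2)$. So the
pair is K-unstable for $\sigma>1+1/n$, and $J_\sigma$ is then unbounded
\cite[\S2.4]{AB25}.

\subsection{What remains open for hypersurfaces}

The constants $C$ and $n_0$ in Theorem \ref{thm.cubic} are effective, but we have not
computed them. For cubics with $3\le n<n_0$ we obtain the bound (1), but not
\eqref{AB} for every $f$.

The estimate at one point has an analogue in every degree $d$, and the dimension count
then calls for $d$ points. Degree three is special because three general points span a
plane, so that the determinant of jets can be computed on a curve. For $d\ge4$ we have
no substitute for Lemmas \ref{division} and \ref{lower}.

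\end{document}
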